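# Approximation schemes for Steiner forest and survivable network reoptimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *reoptimization*, an optimal solution of one instance is known and a good solution of a slightly different instance is wanted. Bilò proved that the Steiner tree problem, although APX-hard, has polynomial-time approximation schemes in this setting.

We prove the same for Steiner forest and for a large class of survivable network design problems. The class includes minimum-cost $k$-edge-connected and $k$-vertex-connected spanning subgraphs for every fixed $k$, their Steiner and rooted versions, and weighted tree augmentation. Graphs and nonnegative costs are arbitrary, and any constant number of edges and requirements may change at once. The modification must be bounded: Steiner tree reoptimization has no approximation scheme when a vertex is added, unless P = NP. Bilò had left this scenario open.

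## 1 Introduction

A network that was designed optimally has to be redesigned when a link fails, a price drops, or a customer arrives. Reoptimization asks how much the old optimum helps. The question goes back to Schäffter [16], and it has been studied most for the traveling salesman problem [3] and the Steiner tree problem [5, 6, 8, 9, 12, 13].

From scratch, Steiner tree is NP-hard to approximate within $96/95$ [10], and a ratio of $1.288$ was obtained only recently [15]. Bilò [5] showed that an old optimum yields a ratio of $1+\epsilon$ when one edge changes its cost or one vertex changes its terminal status. His algorithms swap a constant number of full components of a restricted Steiner tree, so they depend on the solution being one tree.

Steiner forest and the problems of higher connectivity are also APX-hard; see [1, 14] for approximation algorithms. To our knowledge, nothing better than solving the new instance from scratch was known for them.

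### 1.1 Our results

An instance prescribes a number $d(s,t)$ of edge-disjoint or vertex-disjoint paths for each pair of vertices. It is a *Steiner forest* instance if $d\le 1$. It is *$r$-rooted* if $d\le r$ and some set of at most $r$ vertices, the *roots*, meets every pair of positive requirement. Section 2 shows that rooted instances capture the classical model in which each vertex has a bounded connectivity type and each pair requires the smaller of its two types.

**Theorem 1.** *Fix integers $q,r\ge1$ and $\epsilon>0$. Let $I$ and $I'$ be feasible instances that differ on at most $q$ pairs of vertices, and suppose that*

*(a) both are $r$-rooted, or*

*(b) both are Steiner forest instances.*

*Given $I$, $I'$ and any feasible solution $A$ of $I$, one can compute in deterministic polynomial time a feasible solution of $I'$ of cost at most*
$$(1+\epsilon)\big(\mathrm{opt}(I')+c(A)-\mathrm{opt}(I)\big).$$

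If $A$ is optimal, this is a polynomial-time approximation scheme (PTAS), even when the optimum drops by an unbounded factor. If $A$ is $\rho$-approximate and the optimum does not drop, the ratio is $(1+\epsilon)\rho$. The four schemes of [5] are special cases. Those cases are strongly NP-hard [8, 9], so no fully polynomial scheme exists unless P = NP.

Neither the bound on the modification nor the bound on the requirements can be removed.

**Theorem 2.** *Unless P = NP, the following hold even when an optimal old solution is given.*

*(a) Steiner tree reoptimization under the addition of one vertex has no PTAS.*

*(b) With one root and unbounded vertex-connectivity requirements, reoptimization under the insertion of one edge has no constant-factor approximation.*

| Problem | Modification | Previously | This paper |
|---|---|---|---|
| Steiner tree | one edge or terminal | $1+\epsilon$ [5] | $1+\epsilon$ |
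| Steiner forest | $O(1)$ edges and pairs | from scratch | $1+\epsilon$ |
| Weighted tree augmentation | $O(1)$ edges | from scratch | $1+\epsilon$ |
| Spanning, Steiner or rooted $k$-edge- or $k$-vertex-connectivity, $k$ fixed | $O(1)$ edges and terminals | from scratch | $1+\epsilon$ |
| Steiner tree | a vertex is added | open [5] | no PTAS |

The exponent of our running time grows very quickly with $q$, $r$ and $1/\epsilon$. We leave open the case of arbitrary pairs with requirements larger than 1.

### 1.2 Used techniques

Let $B$ be a new optimum. We cut $A\cup B$ along small separators into possibly many pieces. We then swap $A$ and $B$ inside all the pieces at once and add a cheap *patch*. This gives one solution of $I$ and one of $I'$. The first costs at least $\mathrm{opt}(I)$, so the second is nearly optimal. A dynamic program finds a solution at least as good as the second. Three ingredients are needed.

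- **Separators that can be listed without knowing $B$.** We use level sets of minimum-cost flow potentials. Either a flow is cheap, or the small level sets expose a costly part of $A\cup B$. Two nested averaging arguments then give one cheap patch that carries all the required flows.
- **Trimming the old solution.** The error must be small compared with $c'(B)$, which may be far below $c(A)$. A greedy procedure builds a constant number of potentials that expose the excess of $A$.
- **Exchange lemmas.** These show that flows between a constant number of vertices per piece restore all the requirements.

Several ideas come from earlier work. Swapping in both directions, and trimming the old solution first, appear for trees in [5]. Dynamic programming over sparsely crossed cuts goes back to Blum et al. [7]. Applying it recursively to cuts from a dual solution is due to Traub, Vygen and Zenklusen [17], whose work is technically the closest to ours. Lemma 11 is a variant of an argument of Bateni, Hajiaghayi and Marx [4].

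Section 2 gives definitions and Section 3 the general tools. Section 4 describes the trimming and the algorithm. Sections 5 and 6 prove Theorem 1, and Section 7 proves Theorem 2.

## 2 Basic definitions and preliminaries

**Instances.** An instance $I=\langle G,c,C,d\rangle$ consists of an undirected graph $G=(V,E)$, rational costs $c\ge0$, a set $C\subseteq V$ of *unreliable* vertices, and integer requirements $d\ge0$ on unordered pairs. We take $G$ to be simple, since parallel edges can be subdivided.

A set $F\subseteq E$ is *feasible* if, for all $s,t$, it contains $d(s,t)$ paths from $s$ to $t$ that pairwise share no edge and no inner vertex in $C$. Thus $C=\emptyset$ gives edge connectivity and $C=V$ gives vertex connectivity. For Steiner forest we take $r=1$ and $C=\emptyset$.

A *cut* of a vertex set is a partition $\kappa=(X,\Gamma,Y)$ of it into possibly empty parts, with $\Gamma\subseteq C$. Its size $|\kappa|_F$ is $|\Gamma|$ plus the number of edges of $F$ between $X$ and $Y$. By Menger's theorem, $F$ is feasible if and only if $|\kappa|_F\ge d(s,t)$ for all cuts $\kappa$ of $V$ and all $s\in X$, $t\in Y$.

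The instance $I'=\langle G',c',C,d'\rangle$ has the same $V$ and $C$. It *differs* from $I$ on a pair if the requirement of the pair, or the presence or cost of its edge, is different. Let $Z$ consist of the vertices of these pairs and, in the rooted case, the roots of $I$, which can be found by enumeration. Then $|Z|\le 2q+r$, and the instances agree on every pair with an end outside $Z$. In the rooted case, $Z$ meets every pair of positive requirement in either instance.

We put $\Delta=c(A)-\mathrm{opt}(I)$ and assume $\epsilon\le1$. A *constant* is a number bounded by a computable function of $q,r,\epsilon$.

**Connectivity types.** Suppose that each vertex has a type at most $k$, each pair requires the smaller of its types, and the types change on a set $R_1$ of at most $q$ vertices. Let $R_0$ consist of $k$ vertices of largest type outside $R_1$, or all of them if there are fewer. Keep only the pairs that meet $R_0$ or lie inside $R_1$.

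This preserves feasibility. Indeed, suppose a cut of size less than $j$ separates a discarded pair of requirement $j$. One end of the pair is outside $R_0\cup R_1$, so $R_0$ has $k$ vertices of type at least $j$. One of them is outside $\Gamma$ and is separated from an end of the pair, which violates a kept requirement.

The resulting instances are $(k+q)$-rooted, and their requirements differ on at most $q(k+q)$ pairs. Steiner tree has types 0 and 1. Tree augmentation has type 2 on the vertices of a tree of cost zero.

**Pieces.** A *piece* is a pair $P=(U,W)$ of disjoint vertex sets with $Z\subseteq W$. We call $U$ its *interior* and $W$ its *boundary*. Let $E(P)$ be the set of edges with one end in $U$ and the other in $U\cup W$. These edges and their costs are common to $I$ and $I'$. Write $F_P=F\cap E(P)$. The piece is *closed* for $F$ if every edge of $F$ with an end in $U$ lies in $E(P)$. Let $P_0=(V\setminus Z,Z)$.

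A piece $(U',W')$ is a *subpiece* of $P$ if $U'\subseteq U$ and $W'\subseteq U\cup W$. Given a *height function* $p:U\to\mathbb Q$, a *slice* of $P$ is a subpiece
$$\big(\{u\in U\setminus W':\theta<p(u)<\theta'\},\;W'\big),\qquad W\subseteq W'\subseteq U\cup W .$$
For $\theta=-\infty$ and $\theta'=\infty$ we call it an *extension* of $P$. Extensions of closed pieces are closed.

A *split* of $P$ consists of one or two subpieces, such that the interior of each avoids the interior and boundary of the other. Its *bag* is $U\cup W$ minus their interiors. A *decomposition* is a rooted tree of pieces in which the children of each inner node form a split. Its root is $P_0$ unless stated otherwise. It is closed for $F$ if all its pieces are.

Incomparable pieces have disjoint interiors and disjoint edge sets. Moreover:

(O) Adding edges of $E(P)$ to $F$ preserves the closedness of $P$, of its ancestors, and of the pieces incomparable with $P$.

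**Flows.** The network $\vec P$ has nodes $v^-,v^+$ for each $v\in U\cup W$.

- Each $v\in U$ gives a *vertex arc* $v^-v^+$ of cost 0, with capacity 1 if $v\in C$ and infinite capacity otherwise.
- Each $uv\in E(P)$ gives arcs $u^+v^-$ and $v^+u^-$ of capacity 1 and cost $c(uv)$.

A *flow* respects the capacities and is conserved at the copies of interior vertices. Flows are integral unless called fractional. The *balance* of a flow is its vector of net outflows at the copies of boundary vertices. Its *supply* is the sum of the positive entries. An edge set *carries* a flow if it contains every edge that the flow uses.

A flow is *light* if at most $r$ units enter, and at most $r$ units leave, each node. Its supply is then at most $r|W|$. A light flow carried by $H$ restricts to a light flow on every subpiece closed for $H$.

For a function $\pi$ on the nodes and an arc $a=xy$, write $\pi(a)=\pi(y)-\pi(x)$. We say that $\pi$ *certifies* a flow $\psi$ for edge costs $\hat c\ge0$ if

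- $\pi(a)\le\hat c(a)$ on unsaturated arcs, and
- $\pi(a)\ge\hat c(a)$ on used arcs.

By linear programming duality, a minimum-cost flow of given balance has such a *potential*, and both are computable in polynomial time.

We always assume $\pi(v^-)\le\pi(v^+)$ for $v\in U$. If this fails, no flow passes through $v$, and we can lower $\pi(v^-)$ to $\pi(v^+)$. The height function of $\pi$ is $u\mapsto\pi(u^+)$.

**Domination.** For a cut $\tau=(X_0,\Gamma_0,Y_0)$ of $W$, define
$$\lambda_F(P,\tau)=\min\Big\{r,\ \min_\kappa\big(|\kappa|_{F_P}-|\Gamma_0|\big)\Big\},\tag{1}$$
where $\kappa$ ranges over the cuts of $U\cup W$ that extend $\tau$.

By Menger's theorem, this is the largest value at most $r$ of a flow carried by $F$ from $\{v^+:v\in X_0\}$ to $\{v^-:v\in Y_0\}$. We choose such a flow as a sum of simple paths that are edge-disjoint in $G$, and call it a *$\tau$-flow of $F$*. It is light.

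A set $M$ *dominates* $F$ on $P$ if $\lambda_M(P,\tau)\ge\lambda_F(P,\tau)$ for all $\tau$. This holds if, for every $\tau$, $M$ carries a flow with the balance of a $\tau$-flow of $F$.

## 3 General tools

The first tool decomposes a piece along a potential. A *level* is a real number that is not a value of $\pi$. An arc $xy$ *ascends across* the level $\theta$ if $\pi(x)<\theta<\pi(y)$.

**Lemma 3.** *Let $P$ be closed for $H$, let $K\ge1$, and let $\pi$ certify for $\hat c$ a flow in $\vec P$ of supply at most $\sigma$. Call a level* crowded *if more than $\sigma+K$ arcs, among the vertex arcs and the arcs of $H_P$, ascend across it.*

*(a) The crowded levels have measure at most $2\hat c(H_P)/K$.*

*(b) Every subpiece $P'=(U',W')$ closed for $H$ is the root of a decomposition closed for $H$, whose pieces are slices of $P'$ for $\pi$ and whose bags have size at most $|W'|+4(\sigma+K)$. If an edge of $H_P$ has an arc ascending across an uncrowded level, it lies in $E(L)$ for no leaf $L$.*

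*Proof.* (a) No used arc descends, so at most $\sigma$ used arcs ascend across any level. Hence more than $K$ unused ones ascend across each crowded level. An unused arc $a$ has $\pi(a)\le\hat c(a)$, and each edge has two arcs. Integrating over the levels gives the bound.

(b) Choose one level from each uncrowded interval between consecutive values of $\pi$. Call these $\theta_1<\dots<\theta_m$, and put $\theta_0=-\infty$ and $\theta_{m+1}=\infty$.

For $v\in U'$, let $J_v$ be the union of $[\pi(v^-),\pi(v^+)]$ and the intervals $[\pi(x),\pi(y)]$ over all ascending arcs $xy$ of edges of $H$ at $v$. Each such arc ends at $v^-$ or starts at $v^+$, so $J_v$ is an interval.

If $u,v\in U'$ are adjacent in $H$, then $J_u$ meets $J_v$. Indeed, if $\pi(u^+)<\pi(v^-)$, both contain the interval of the arc $u^+v^-$. The opposite case is symmetric, and otherwise the intervals of the two vertex arcs meet.

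Let $W_i=W'\cup\{v\in U':\theta_i\in J_v\}$. Then $|W_i\setminus W'|\le2(\sigma+K)$. For $i<j$ define
$$P[i,j]=\big(\{v\in U':J_v\subseteq(\theta_i,\theta_j)\},\ W_i\cup W_j\big).$$
This is a slice because $\pi(v^+)\in J_v$. It is closed for $H$ because the intervals of neighbors meet.

Starting from $P'=P[0,m+1]$, split $P[0,j+1]$ into $P[0,j]$ and $P[j,j+1]$ for $j=m,\dots,1$. The bag is $W_j\cup W_{j+1}$. An arc ascending across an uncrowded level ascends across some $\theta_i$. The ends of its edge that lie in $U'$ then belong to $W_i$, so they are interior to no leaf. ∎

The second tool is a *catalogue* of pairs $(P,D)$ with $D\subseteq E(P)$. It depends on a constant $w\ge|Z|$ and on a polynomial-size set $\Pi$ of height functions, computed in Section 4.

Start with $(P_0,A_{P_0})$ and repeat the following $w$ times. For each current pair $(P,D)$ and each attainable balance $\beta$ with entries in $\{-r,\dots,r\}$, compute by a fixed algorithm a minimum-cost flow $\psi(P,\beta)$ and its potential $\pi(P,\beta)$. Then add:

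- the pair $(P,D\cup\{\text{edges used by }\psi(P,\beta)\})$;
- the pair $(P',D_{P'})$, for every slice $P'$ of $P$ with at most $w$ boundary vertices, taken for $\pi(P,\beta)$ or for a function in $\Pi$.

Each repetition multiplies the size by a polynomial, so the catalogue is built in polynomial time.

A decomposition *lists* an edge set $F$ if it is closed for $F$, its bags have size at most $w$, all its pieces occur in the catalogue, and $(L,F_L)$ is in the catalogue for every leaf $L$.

For the analysis, fix a solution $B$ of $I'$. We maintain a set $N$ of *added* edges and a decomposition closed for $H=A\cup B\cup N$. Initially $N=\emptyset$ and the decomposition is $P_0$ alone. An edge of $H$ is *exposed* if it lies in $E(L)$ for no leaf $L$.

A *step* performs at most one of the following operations at each leaf $L$:

1. give $L$ a child that extends it by a constant number of vertices;
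2. decompose $L$ by Lemma 3, with constant $\sigma$ and $K$, using some $\pi(L,\beta)$ or a potential whose height function is in $\Pi$;
3. add the edges of some $\psi(L,\beta)$ to $N$.

Steps preserve closedness, by Lemma 3 and (O). Each step is matched by one repetition in the construction of the catalogue. Therefore:

(L) After a constant number of steps, and for a large enough constant $w$, the decomposition lists every $F\subseteq H$ that satisfies $F_L=(A\cup N)_L$ at all leaves.

**Lemma 4.** *Suppose that the unexposed edges cost at most $h$, and that each leaf $L$ has a boundary of constant size and a light flow $\varphi_L$ carried by $H$. For every fixed $\delta>0$, a constant number of steps achieves the following. The edges added in these steps cost at most $4\delta h$. For each original leaf $L$, the edges of $E(L)$ added or exposed in these steps carry a flow with the balance of $\varphi_L$.*

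*Proof.* Consider $\lceil1/\delta\rceil$ steps of the following kind. At each current leaf $P=(U,W)$, let $\varphi$ be the restriction of the given flow and let $\beta$ be its balance. Apply Lemma 3 with $\psi=\psi(P,\beta)$, $\pi=\pi(P,\beta)$, $\sigma=r|W|$ and $K=1+\lceil\sigma/\delta\rceil$. Let $T$ be the set of edges of $H_P$ that become exposed. We claim that
$$c(\psi)\le2c(T)+2\delta\,c(H_P).\tag{2}$$

Put $z(a)=\max\{0,\pi(a)-c(a)\}$. If $\psi(a)>0$, then $c(a)=\pi(a)-z(a)$. If $z(a)>0$, then $\psi$ saturates $a$, so $\psi(a)\ge\varphi(a)$. Equal balances give $\sum_a\psi(a)\pi(a)=\sum_a\varphi(a)\pi(a)$. Hence
$$c(\psi)\le\sum_a\varphi(a)\big(\pi(a)-z(a)\big)=\sum_a\varphi(a)\min\{\pi(a),c(a)\}.$$

Let $\pi_1(a)$ be the measure of the crowded levels between the potentials of the ends of $a$, taken with the sign of $\pi(a)$. Consider an arc $a$ used by $\varphi$.

- If $a$ ascends across no uncrowded level, then $\pi(a)\le\pi_1(a)$.
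- Otherwise $\pi_1(a)\ge0$, and $a$ is a vertex arc or an arc of $T$.

The last sum is therefore at most $2c(T)+\sum_a\varphi(a)\pi_1(a)$. The second term is the integral, over the crowded levels, of the net upward flow of $\varphi$. That net flow is at most $\sigma$ at every level. Lemma 3(a) now gives (2).

Different steps expose disjoint sets, so some step exposes edges of cost at most $\delta h$. Stop just before that step and add its flows $\psi$ instead. By (2), they cost at most $4\delta h$ in total. Substituting them for the restrictions of $\varphi_L$ gives the required flows. ∎

We can now construct the patch.

**Lemma 5.** *Suppose that after a constant number of steps $N=\emptyset$ and the unexposed edges cost at most $h$. Fix $\xi\in(0,1]$ and a computable function $f$. To each piece $P=(U,W)$ closed for $A\cup B$, assign an extension $P^*$ with at most $f(|W|)$ boundary vertices.*

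*Then a constant number of further steps leads first to a decomposition with leaf set $\mathcal P$, and then to a final decomposition, for which there is a set $M\subseteq H\cap\bigcup_{P\in\mathcal P}E(P)$ such that:*

*(i) for each $P\in\mathcal P$, $M$ contains $(A\cup B)_P\setminus E(P^*)$ and dominates $A\cup B$ on $P^*$;*

*(ii) $M_L=N_L$ at each final leaf $L$;*

*(iii) $c(M)\le3\xi h$.*

*Proof.* We perform $m=\lceil1/\xi\rceil$ rounds. A round first extends each leaf $P$ to $P^*$ and fixes all the $\tau$-flows of $A\cup B$ on $P^*$. Let the constant $g$ bound their number per piece in this round, and pad with zero flows. For $i=1,\dots,g$, the round restricts the $i$-th flow of every $P^*$ to the current leaves below it, and applies Lemma 4 with $\delta=\xi/(8mg)$.

By induction, the unexposed edges always cost at most $2h$, each round adds cost at most $\xi h/m$, and $c(N)\le\xi h$. The sets exposed in different rounds are disjoint and cost at most $2h$ in total. Some round therefore exposes edges of cost at most $2\xi h$. Stop after that round.

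Let $\mathcal P$ be the set of leaves at the start of that round. Let $M$ consist of the edges exposed during the round and the edges of $N\cap\bigcup_{P\in\mathcal P}E(P)$. Properties (ii) and (iii) follow at once. The edges of $(A\cup B)_P\setminus E(P^*)$ are exposed by the extension. Each $\tau$-flow, with its restrictions replaced as in Lemma 4, becomes a flow of the same balance carried by $M$. This proves (i). ∎

The third tool is a dynamic program. Sections 5 and 6 assign *signatures* to sets $F\subseteq E(P)$. A set may have several signatures or none. They will be computable in polynomial time, and each piece will have polynomially many possible signatures.

> **Algorithm 1: Assemble**
>
> 1. For each piece $P=(U,W)$ of the catalogue, in increasing order of $|U|+|U\cup W|$:
>    - Take as candidates all sets $D$ such that $(P,D)$ is in the catalogue.
>    - For each split of $P$ into catalogue pieces other than $P$, with a bag of size at most $w$, also take every union of one stored set per child and a subset of the edges of $E(P)$ inside the bag.
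>    - For each signature, store a cheapest candidate that has it.
> 2. Return the cheapest feasible solution of $I'$ that is the union of a set stored at $P_0$ and a set of edges of $G'$ inside $Z$.

The algorithm runs in polynomial time.

**Lemma 6.** *Let $F^*$ be a feasible solution of $I'$ listed by a decomposition $\mathcal D$. For each piece $P=(U,W)$ of $\mathcal D$, declare some feasible solutions of $I'$, including $F^*$, to be* good at $P$. *Assume the following.*

*(†) If $F$ is good at $P$ and $P$ is closed for $F$, then $F_P$ has a signature such that replacing $F_P$ by any subset of $E(P)$ with that signature preserves feasibility. The replacement also preserves goodness at every piece whose interior contains $U$ or avoids $U$.*

*Then Assemble returns a solution of cost at most $c'(F^*)$.*

*Proof.* If a child equals its parent, replace the parent's subtree by the child's. Now start with $F=F^*$ and process the pieces from the leaves upward.

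When $P$ is reached, $F_P$ is a candidate. At a leaf this holds because $F^*$ is listed. At an inner node, $F_P$ consists of the stored sets already placed in the children and some edges inside the bag.

Replace $F_P$ by the set stored for the signature in (†). The cost does not increase and $F$ stays feasible. By (O) and (†), the unprocessed pieces stay closed for $F$, and $F$ stays good at them. After the root is processed, $F$ is one of the solutions examined in line 2. ∎

## 4 Trimming the old solution

Lemma 5 is useful once the unexposed edges cost at most a constant times $c'(B)+\Delta$. The set $\Pi$ is designed to achieve this.

Let $P=(U,W)$ be an extension of $P_0$, and put
$$g=3^{|W|},\qquad\gamma=(3r)^{-g},\qquad\eta=\gamma/(2g).$$
Let $\hat c$ be 0 on $A$ and equal to $c$ elsewhere. For each cut $\tau$ of $W$, compute a $\tau$-flow $\varphi_\tau$ of $A$. These flows consist of at most $gr$ paths $Q$ in total, where paths of different flows count as different.

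The *residual network* of $\varphi_\tau$ has the unsaturated arcs, with lengths $\hat c$, and the reverses of the used arcs, with length 0. Let $\ell_\tau$ be its distance function. For $R\subseteq A_P$, a subpath $Q[x,y]$ of a path $Q$ of $\varphi_\tau$ is *$R$-cheap* if
$$\ell_\tau(x,y)\le\eta\,c\big(R\cap E(Q[x,y])\big).$$

> **Algorithm 2: Trim($P$)**
>
> 1. Set $R\leftarrow A_P$, and $E_Q\leftarrow\emptyset$ for each path $Q$.
> 2. While some path $Q$ has an edge $e\in R$ that lies in no $R$-cheap subpath of $Q$, move $e$ from $R$ to $E_Q$.
> 3. For each path $Q$ of each $\varphi_\tau$, and each node $x$ of $Q$, let $\mu_Q(x)$ be $\eta$ times the cost of the edges of $E_Q$ that precede $x$. Output
> $$\pi_Q(y)=\min\Big\{\eta\,c(E_Q),\ \min_{x\in Q}\big(\mu_Q(x)+\ell_\tau(x,y)\big)\Big\}.$$

**Lemma 7.** *Suppose that $c(B_P)\le\Lambda$, and that every $M\subseteq E(P)$ dominating $A$ on $P$ has $c(M)\ge c(A_P)-\Lambda$. After extending $P_0$ to $P$, at most $gr$ steps using the functions $\pi_Q$ leave unexposed edges of cost at most $\alpha\Lambda$, where $\alpha=1+2gr/\eta+2/\gamma$. No edges are added.*

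*Proof.* We bound the unexposed edges of the sets $E_Q$ first, and then the final set $R$.

*The sets $E_Q$.* For all nodes $x,y$ of $Q$ we have $\mu_Q(y)-\mu_Q(x)\le\ell_\tau(x,y)$. This is trivial unless $x$ precedes $y$ and $Q[x,y]$ contains an edge of $E_Q$. In that case, consider the first time such an edge was moved. All of them were still in $R$, and $Q[x,y]$ was not $R$-cheap. The inequality follows.

Thus $\pi_Q=\mu_Q$ on $Q$. Along each residual arc, $\pi_Q$ increases by at most the length of the arc. So $\pi_Q$ certifies $\varphi_\tau$ for $\hat c$. The normalization of Section 2 changes neither its values on $Q$ nor its height function.

For each $Q$ in turn, apply Lemma 3 to all the leaves with $\pi_Q$, $\sigma=r$ and $K=1$. The edges $e\in E_Q$ ascend across disjoint intervals of lengths $\eta c(e)$. If $e$ stays unexposed, all the levels in its interval are crowded. Since $\hat c((A\cup B)_P)\le\Lambda$, the unexposed edges of $E_Q$ cost at most $2\Lambda/\eta$.

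*The set $R$.* It remains to show that $c(R)\le2\Lambda/\gamma$. We do so by rerouting the flows so that they often avoid $R$.

Fix a path $Q$ of $\varphi=\varphi_\tau$. Choose a minimal family of $R$-cheap subpaths covering $R\cap E(Q)$. Each arc lies in at most two of them, so their residual distances sum to at most $2\eta c(R)$.

Add to the residual network a *spare* copy, of length 0, of each arc of $Q$ that does not belong to an edge of $R$. We can now walk from the start of $Q$ to its end as follows. Advance on spare arcs. When blocked by an edge of $R$, go backward along $Q$ to the start of a chosen subpath containing that edge, and take a shortest residual path to the end of that subpath. Each subpath is used at most once. Hence there is a simple path $\tilde Q$ with the same ends as $Q$ and of length at most $2\eta c(R)$.

We may assume that $\tilde Q$ uses no arc $v^+u^-$ for which $\varphi$ uses $u^+v^-$. Indeed, if $v\in W$, then $v^+$ has no entering residual arc and is not the start. If $u\in W$, then $u^-$ has no leaving residual arc and is not the end. So $u,v\in U$, and we can replace the arc by the zero-length residual path $v^+v^-u^+u^-$ and remove cycles.

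View $\tilde Q$ as a vector on the arcs of $\vec P$, with entry $+1$ for a forward or spare arc and $-1$ for a reversed arc. Then $\tilde Q-Q$ is a signed circulation. The vector $\varphi+(\tilde Q-Q)/2$ is a fractional flow: on $Q$ it lowers $\varphi$ by an amount in $[0,1]$, and off $Q$ it follows residual arcs. By convexity,
$$\varphi^*=\varphi+\frac1{3r}\sum_{Q\text{ a path of }\varphi}(\tilde Q-Q)$$
is a fractional flow with the balance of $\varphi$. It satisfies $\hat c(\varphi^*)\le\eta c(R)$.

The two arcs of an edge $e\in R$ carry at most $1-1/(3r)$ units of $\varphi^*$ together:

- If $\varphi$ uses an arc of $e$, that arc is saturated and has no spare copy, so it loses at least $1/(3r)$. The other arc stays unused.
- Otherwise, each of the two arcs carries at most $1/3$.

By integrality of flow polytopes, $\varphi^*$ is the expectation of a random integral flow with the same balance. Draw these flows independently for all $\tau$, and let $M$ be the set of edges they use. Then $M$ dominates $A$ on $P$, and it misses each edge of $R$ with probability at least $\gamma$. Therefore
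$$c(A_P)-\Lambda\le\mathbb E\,c(M)\le c(A_P)-\gamma c(R)+g\eta\,c(R)=c(A_P)-\tfrac\gamma2c(R),$$
which gives $c(R)\le2\Lambda/\gamma$. Adding the bounds for $B_P$, the sets $E_Q$ and $R$ proves the lemma. ∎

The complete algorithm follows. Only $w$ and the signatures depend on the problem.

> **Algorithm 3: Reoptimize**
>
> 1. Run Trim on every extension of $P_0$ with at most $w$ boundary vertices. Let $\Pi$ be the set of resulting height functions, extended to $V$ by zero.
> 2. Build the catalogue.
> 3. Return the output of Assemble.

All three lines take polynomial time. The next statement collects what we have proved.

**Proposition 8.** *Let $B$ be feasible for $I'$, put $\Lambda=c'(B)+\Delta$, and fix $\delta\in(0,1]$ and a rule $P\mapsto P^*$ as in Lemma 5. Suppose that an extension $P_1$ of $P_0$, with a boundary of constant size, satisfies:*

*(R) If $M_1\subseteq E(P_1)$ dominates $A$ on $P_1$, then $(A\setminus A_{P_1})\cup B_{P_0}\cup M_1$ is feasible for $I$.*

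*For a large enough constant $w$, there are a decomposition $\mathcal D_0$ with leaf set $\mathcal P$, a decomposition $\mathcal D$ that continues it, and a set $M$ satisfying Lemma 5(i). Both decompositions are closed for $A\cup B$. With $E_{\mathcal P}=\bigcup_{P\in\mathcal P}E(P)$, we have $M\subseteq E_{\mathcal P}$, and the sets*
$$\bar A=(A\setminus E_{\mathcal P})\cup(B\cap E_{\mathcal P})\cup M,\qquad \bar B=(B\setminus E_{\mathcal P})\cup(A\cap E_{\mathcal P})\cup M$$
*have two properties: $\mathcal D$ lists $\bar B$, and if $\bar A$ is feasible for $I$, then $c'(\bar B)\le(1+\delta)\Lambda$.*

*Proof.* By (R), every such $M_1$ satisfies
$$c(A)-\Delta\le c(A)-c(A_{P_1})+c'(B)+c(M_1).$$
So Lemma 7 applies to $P_1$. Next apply Lemma 5 with $h=\alpha\Lambda$ and $\xi=\delta/(6\alpha)$. By Lemma 5(ii) and (L), the final decomposition lists $\bar B$. Since $c$ and $c'$ agree on $E_{\mathcal P}$,
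$$c(\bar A)+c'(\bar B)\le c(A)+c'(B)+2c(M)\le c(A)+c'(B)+\delta\Lambda .$$
If $\bar A$ is feasible, then $c(\bar A)\ge c(A)-\Delta$, and the bound follows. ∎

## 5 The requirements have few roots

In this section both instances are $r$-rooted. We first show that a constant number of vertices of a piece witness all its small cuts.

**Lemma 9.** *Let $F$ be feasible for $I$ or $I'$, and let $P=(U,W)$ be closed for $F$. There is a set of at most $2r^3|Z|3^{|W|}$* representatives *in $U$ with the following property. Let $\kappa=(X,\Gamma,Y)$ be a cut of $U\cup W$, let $z\in Y\cap Z$, and let $|\kappa|_{F_P}<j\le r$. If some $t\in X\cap U$ has $d(t,z)\ge j$, then so does some representative in $X$.*

*Proof.* Fix $z$, $j$ and the cut $\tau$ induced on $W$. Let $T=\{t\in U:d(t,z)\ge j\}$. Let $\mathcal S$ be the family of nonempty sets $X\cap T$, over the cuts that extend $\tau$ and have size less than $j$. Fix one such cut for each member. It suffices to hit $\mathcal S$ with $2r^2$ vertices.

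Take members $S,S'$ with cuts $\kappa=(X,\Gamma,Y)$ and $\kappa'=(X',\Gamma',Y')$. We use the standard posimodular inequality. Let $\kappa_1$ be the cut of $V$ with first part $X\cap Y'$ and middle part
$$(X\cap\Gamma')\cup(\Gamma\cap Y')\cup(\Gamma\cap\Gamma').$$
Define $\kappa_2$ symmetrically, with first part $X'\cap Y$.

Both first parts lie in $U$, and $z$ lies in both last parts. The two middle parts have total size $|\Gamma|+|\Gamma'|$. Since $P$ is closed, an edge counted by $\kappa_1$ or $\kappa_2$ is counted by $\kappa$ or $\kappa'$, and an edge counted by both is counted by both. Hence
$$|\kappa_1|_F+|\kappa_2|_F\le|\kappa|_{F_P}+|\kappa'|_{F_P}<2j .$$
As $F$ is feasible, one of the first parts avoids $T$. Therefore
$$S\setminus S'\subseteq\Gamma'\quad\text{or}\quad S'\setminus S\subseteq\Gamma,\qquad\text{where }|\Gamma|,|\Gamma'|\le r-1.\tag{3}$$

Among the members with at least $r$ elements, if any, let $S$ be a smallest one. For any other such member $S'$ we have $|S\setminus S'|\le|S'\setminus S|$, so (3) gives $|S\setminus S'|\le r-1$. Thus any $r$ elements of $S$ hit all these members.

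Among the remaining members, take a maximal pairwise disjoint family, of size $m$. By (3), of any two of them, one lies in the middle part of the other's cut. Each middle part contains at most $r-1$ of them. So $\binom m2\le m(r-1)$, that is, $m\le2r-1$. Their union hits all the remaining members. In total we used at most $r+(2r-1)(r-1)\le2r^2$ vertices. ∎

For a piece $P$ closed for $A\cup B$, let $P^*$ be its extension by the representatives for $A$ and for $B$.

**Lemma 10.** *Let $(F_1,F_2)$ be $(A,B)$ or $(B,A)$, and let $\mathcal P$ be the leaf set of a decomposition closed for $A\cup B$. Let $F$ be an edge set of the instance solved by $F_1$ that contains $F_1\setminus\bigcup_{P\in\mathcal P}E(P^*)$. Suppose that, for each $P\in\mathcal P$, $F$ contains $(F_2)_P$ and dominates $F_1$ on $P^*$. Then $F$ is feasible for that instance.*

*Proof.* Otherwise there are a cut $\kappa=(X,\Gamma,Y)$ of $V$ and vertices $t\in X$, $z\in Y\cap Z$ whose requirement is some $j>|\kappa|_F$. If $t$ is interior to some $P\in\mathcal P$, apply Lemma 9 to $F_2$ and replace $t$ by a representative. We may thus assume that $t$ is interior to no $P^*$ and that its requirement to $z$ is at least $j$.

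Consider one piece $P^*$. Its interior vertices and the edges of $F_{P^*}$ contribute less than $r$ to $|\kappa|_F$. By domination, we can reassign its interior so that the contribution with respect to $F_1$ is no larger. These reassignments are independent for different pieces.

All other edges of $F_1$ have no reassigned end and belong to $F$. We obtain a cut of size less than $j$ with respect to $F_1$ that still separates $t$ from $z$. This contradicts the feasibility of $F_1$. ∎

The signature of a set $F\subseteq E(P)$ records, for every cut $\tau=(X_0,\Gamma_0,Y_0)$ of $W$:

- the value $\lambda_F(P,\tau)$;
- for each $z\in Y_0\cap Z$ and $1\le j\le r$, the value of (1) when $\kappa$ ranges only over cuts whose first part contains some $t\in U$ with $d(t,z)\ge j$.

There is a constant number of signatures, and they are computed by maximum flows.

**Proof of Theorem 1(a).** Algorithm 3 runs in polynomial time, so it remains to bound the cost. Let $B$ be optimal for $I'$.

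Lemma 10 with $\mathcal P=\{P_0\}$ shows that $P_1=P_0^*$ satisfies (R). Apply Proposition 8 with $\delta=\epsilon$. By Lemma 10, $\bar A$ is feasible for $I$ and $\bar B$ is feasible for $I'$. Hence $c'(\bar B)\le(1+\epsilon)(\mathrm{opt}(I')+\Delta)$.

We check (†), declaring all feasible solutions good. Suppose that, after $F_P$ is replaced by a set with the same signature, a cut of size less than $j$ separates a pair $t\in X$, $z\in Y\cap Z$ of requirement $j$. Equal signatures allow us to reassign $U$ so that the size with respect to $F$ is less than $j$. If $t\in U$, the second kind of entry keeps a vertex with requirement at least $j$ to $z$ in the first part. This contradicts the feasibility of $F$.

Lemma 6 with $F^*=\bar B$ completes the proof. ∎

## 6 The requirements are 0 or 1

We now consider Steiner forest. Two vertices are *partners* if their requirement is 1. A vertex outside $Z$ has the same partners in both instances. A vertex of $U$ is *active* in $P=(U,W)$ if it has a partner outside $U$.

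A piece may have many active vertices, so we arrange them in groups that are connected in a near-optimal solution. A list of balls of $G'$ covering the active vertices defines a partition of them: each vertex goes to the first ball that contains it.

**Lemma 11.** *For every $\delta>0$, $I'$ has a feasible solution $B$ with $c'(B)\le(1+\delta)\mathrm{opt}(I')$ and the following property. For every piece $(U,W)$ closed for $B$, some list of at most $|W|(2/\delta+1)$ balls partitions the active vertices into groups, each within one component of $B$.*

*Proof.* Take an optimal forest. Call two of its trees $T,T'$ *close* if their distance in $G'$ is at most $\delta\min\{c'(T),c'(T')\}$. Take a rooted spanning forest of the closeness graph, and join each tree to its parent by a shortest path. The result $B$ connects all close trees. Charging each path to the child gives the cost bound.

Every tree that contains an active vertex meets $W$, so there are at most $|W|$ such trees. By walking along an Euler tour, cover each of them, say $T$, with at most $2/\delta+1$ balls of radius $\delta c'(T)$ centered in $T$. List the balls by nondecreasing tree cost. If an active vertex of $T'$ goes to a ball of $T$, then $c'(T)\le c'(T')$. So $T$ and $T'$ are equal or close. ∎

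Fix this $B$ for $\delta=\epsilon/3$, and use the rule $P^*=P$. We need one consequence of domination:

(D) If $M$ dominates $F$ on $P$, then any two boundary vertices connected in $F_P$ are connected in $M_P$.

Indeed, otherwise a component of $M_P$ induces a cut $\tau$ with $\lambda_M(P,\tau)=0<\lambda_F(P,\tau)$.

**Lemma 12.** *Some extension $P_1$ of $P_0$ with at most $|Z|+|Z|^2$ boundary vertices satisfies (R). The sets $\bar A$ and $\bar B$ of Proposition 8 are feasible for $I$ and $I'$, respectively. Active vertices of a piece of $\mathcal D_0$ that are connected in $B$ are also connected in $\bar B$.*

*Proof.* For each two distinct $z,z'\in Z$, choose, if possible, partners $s,t$ of $I$ that are connected in $B_{P_0}$ to $z$ and $z'$, respectively. Let $P_1$ extend $P_0$ by the chosen vertices, and let $F$ be the set in (R).

By (D), $F$ connects any two boundary vertices of $P_1$ that $A$ connects. This settles the required pairs inside $Z$ and the chosen pairs. Any other required pair of $I$ is also required in $I'$. So either $B_{P_0}$ connects it, or $B_{P_0}$ connects its ends to distinct $z,z'\in Z$. In the second case, $F$ connects $z$ and $z'$ through the pair chosen for them. This proves (R).

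Next consider $\bar B$. Call a vertex *anchored* if it is interior to no piece of $\mathcal P$, or if it is interior to some $P\in\mathcal P$ and connected in $A_P$ to the boundary of $P$.

We claim that anchored vertices connected in $B$ are connected in $\bar B$. Break a path of $B$ between them at the vertices interior to no piece of $\mathcal P$. Each part is either an edge of $B\setminus E_{\mathcal P}$ or a path in some $B_P$. In the second case, each of its ends lies in the boundary of $P$ or is connected to it in $A_P$. The two boundary vertices so obtained are connected in $(A\cup B)_P$, and hence in $M$ by (D). This proves the claim.

The claim settles every required pair with two anchored ends. If an end is not anchored, it is interior to some $P\in\mathcal P$, and the pair is also required in $I$. Its path in $A$ never reaches the boundary, so it lies in $A_P\subseteq\bar B$. Thus $\bar B$ is feasible. The symmetric argument shows that $\bar A$ is feasible.

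Finally, let $u$ be active in a piece of $\mathcal D_0$. If $u$ is interior to some $P\in\mathcal P$, then $P$ is that piece or a descendant of it, so $u$ is active in $P$. The path of $A$ to its outside partner reaches the boundary of $P$. So $u$ is anchored in every case, and the claim applies. ∎

A *grouping* of a piece $P$ is a partition of its active vertices of one of two kinds:

- the partition defined by a list of at most $w(2/\delta+1)$ balls;
- the partition by the components of $A_P$, provided it has at most $w$ groups.

There are at most $|V|^2$ distinct balls, and hence polynomially many groupings.

Call $F\subseteq E(P)$ *sound* if it connects each vertex of $U$ either to all its partners or to $W$. Only sound sets have signatures, one for each grouping $\mathcal G$. The signature consists of $\mathcal G$ and two partitions:

1. the partition of $W$ by the components of $(U\cup W,F)$;
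2. the partition of $W\cup\mathcal G$ by the components of this graph after all partners inside $U$ are joined by edges and each group is contracted to one vertex.

**Proof of Theorem 1(b).** There are polynomially many signatures, so Algorithm 3 runs in polynomial time. By Proposition 8 and Lemma 12, $\bar B$ is feasible, is listed by $\mathcal D$, and has cost at most
$$(1+\delta)^2(\mathrm{opt}(I')+\Delta)\le(1+\epsilon)(\mathrm{opt}(I')+\Delta).$$

Give each piece of $\mathcal D_0$ the grouping from Lemma 11. Give each other piece $P$ of $\mathcal D$ the grouping by the components of $A_P$. It has at most $|W|$ groups, since each of these components meets $W$, and we have $A_P\subseteq\bar B$.

Declare a feasible solution good at $P$ if each group of $P$ lies within one of its components. By Lemmas 11 and 12, $\bar B$ is good at every piece.

It remains to check (†). Let $F$ be good at $P$, with $P$ closed for $F$, and write $x\sim y$ for connectivity in $F$. The set $F_P$ is sound. Take its signature for the grouping of $P$, and let $F^\circ$ arise by replacing $F_P$ with a set $\tilde F$ of that signature. We have the following facts.

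- By the first partition, vertices $x\sim y$ outside $U$ are connected in $F^\circ$.
- Each class of the second partition lies within one $\sim$-class, since $F$ is feasible and good at $P$.
- By soundness, each active vertex $u$ is connected in $\tilde F$ to some $x\in W$. By the previous fact, $u\sim x$.

Hence $F^\circ$ connects any $x\sim y$ each of which is active in $P$ or lies outside $U$. This covers all required pairs not inside $U$. It also covers the groups of every piece whose interior contains or avoids $U$.

If $\tilde F$ does not connect two partners inside $U$, it connects them to vertices $x,y\in W$. These lie in one class of the second partition, so $x\sim y$, and $F^\circ$ connects the partners. Thus (†) holds, and Lemma 6 completes the proof. ∎

## 7 A vertex is added, or the requirements are unbounded

**Proof of Theorem 2(a).** Minimum vertex cover in cubic graphs has no PTAS unless P = NP [2]. Given a cubic graph with $m$ edges, create a terminal $t_0$, a terminal $t_e$ for each edge $e$, and a Steiner vertex $s_v$ for each vertex $v$. Add the edges $t_0t_e$ at cost 3, and the edges $s_vt_e$ at cost 2 whenever $v\in e$.

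The star at $t_0$, of cost $3m$, is optimal. To see this, root any Steiner tree at $t_0$. A Steiner vertex has $j\le2$ children, and its incident edges cost $2(j+1)\ge3j$. So the tree pays at least 3 for each $t_e$.

Now add a vertex $z$, terminal or not. Join it to $t_0$ at cost 0 and to each $s_v$ at cost 1. A vertex cover of size $k$ gives a tree of cost $2m+k$.

Conversely, root a tree of cost $2m+k$ at $t_0$. Take each $v$ such that $s_v$ is in the tree, and one end of each $e$ such that $t_e$ is a child of $t_0$. This is a vertex cover. The parent edge of each $t_e$ costs at least 2, and each vertex taken accounts for one further unit. So the cover has size at most $k$.

A minimum cover has size $k^*\ge m/3$, so the new optimum is $2m+k^*\le7k^*$. A $(1+\epsilon)$-approximate tree therefore yields a $(1+7\epsilon)$-approximate cover. ∎

**Proof of Theorem 2(b).** Set cover has no constant-factor approximation unless P = NP [11]. Given sets $S_j$ covering $\{1,\dots,m\}$, create a root $x$, a vertex $z$, vertices $t_i,y_i$ for each element, and a vertex $s_j$ for each set.

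- The edges of cost 0 are all $t_it_{i'}$, $t_iy_i$ and $y_ix$, and the edges $t_is_j$ with $i\in S_j$.
- The edges of cost 1 are all $t_ix$ and $s_jz$.

Let $C=V$ and $d(x,t_i)=m+1$ for all $i$. We may assume that solutions contain all edges of cost 0.

The paths $t_iy_ix$ and $t_it_{i'}y_{i'}x$, for $i'\ne i$, are $m$ internally disjoint paths. The requirement of $t_i$ is met if and only if there is also a path from $t_i$ to $x$ avoiding the $m$ vertices $y_i$ and $t_{i'}$, $i'\ne i$. The only such path is the edge $t_ix$. So buying all the edges $t_ix$ is optimal.

Now insert the edge $zx$ at cost 0. The new avoiding paths are exactly $t_is_jzx$ with $i\in S_j$. The new instance is therefore the given set cover instance with all singletons added. Each singleton can be replaced by a set containing it at the same cost, so approximation ratios are preserved. ∎
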